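\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cs}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\wt}{\mathsf{wt}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ps}{\textsc{Points-separation}}
\newcommand{\gps}{\textsc{Generalized Points-separation}}

\title{The Approximability of Point Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ps{} the input is a set of $k$ points and a set of $n$ weighted connected obstacles in the
plane. The goal is to choose obstacles of minimum total weight that block every curve between two
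of the points. For obstacles of arbitrary shape the best known approximation ratio has been
$O(k)$. Kumar, Lokshtanov, Saurabh, Suri and Xue (SoCG'22) ruled out the ratio $k^{1/2-\epsilon}$
under the Dense vs Random conjecture.

We close this gap with a deterministic polynomial time $O(\sqrt{k})$-approximation algorithm. If
only $p$ given pairs have to be separated, the ratio is $O(\min\{\sqrt{p},\sqrt{k\log k}\})$, and
for unit weights it is also $O(\sqrt{n\log k})$. The algorithm rests on a decomposition of all
cycles of a solution into quadrilaterals made of shortest paths.

We also show that the square root is necessary under a worst-case assumption. Unless the
Exponential Time Hypothesis fails, no polynomial time algorithm has ratio $\sqrt{k}/(\log k)^C$,
where $C$ is an absolute constant. Under the Strongish Planted Clique Hypothesis no ratio
$o(\sqrt k)$ is possible, even in time $g(k)\,n^{O(1)}$.
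\end{abstract}

\section{Introduction}

Consider a set $A$ of $k$ points in the plane and a collection $\cs$ of $n$ connected regions,
called obstacles, each with a nonnegative weight. A subset of $\cs$ \emph{separates} two points if
its union meets every curve between them. The \ps{} problem asks for a subset of minimum weight
that separates every two points of $A$. In \gps{} only $p$ given pairs have to be separated. These
problems model the choice of sensors that detect all movement between given sites.

Exact algorithms are well understood. Cabello and Giannopoulos~\cite{CG} solved the case $k=2$ in
polynomial time and proved NP-hardness for unbounded $k$, already for unit disks. Faster
algorithms for $k=2$ appear in~\cite{SN}. Kumar, Lokshtanov, Saurabh, Suri and Xue~\cite{KLSSX}
described separation by the parities of cycles in a labeled intersection graph. From this they
obtained an algorithm with running time $2^{O(p)}n^{O(k)}$, and they showed that the exponent of
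$n$ is nearly optimal under the Exponential Time Hypothesis (ETH).

Good approximation algorithms are known only for special shapes. Gibson, Kanade and
Varadarajan~\cite{GKV} gave a constant ratio for disks. Chan, He and Xue~\cite{CHX} studied the
problem of separating each point from infinity, and obtained constant or nearly logarithmic ratios
for disks and segments. For arbitrary connected obstacles, the best ratio we are aware of is the
$O(k)$ that results from separating one pair at a time. Kumar et al.~\cite{KLSSX} pointed this
out and proved hardness within $k^{1/2-\epsilon}$, assuming the average-case Dense vs Random
conjecture. This left the exponent anywhere between $1/2$ and $1$.

\paragraph{Our Results and Techniques}
We show that the exponent is $1/2$. Our main result is about graphs whose edges are labeled by
vectors in $\F_2^k$. For a vertex set $X$, let $L(X)$ be the span of the labels of the cycles
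inside $X$. A \emph{progress measure} is a monotone submodular function on subspaces with values
in $\{0,\dots,K\}$; the dimension is an example. Section~\ref{sec:prelim} has the formal
definitions.

\begin{theorem}\label{thm:main}
Let $G$ be a labeled multigraph with nonnegative vertex weights, and let $f$ be a progress measure
with $f(L(V(G)))=K$. Let $\opt$ be the minimum weight of a set $X$ with $f(L(X))=K$. Such a set of
weight $O(\sqrt K)\cdot\opt$ can be found in deterministic polynomial time.
\end{theorem}

The square root has a simple explanation when each point is enclosed by two obstacles, as in the
hard instances of~\cite{KLSSX}. A solution with $m$ obstacles has only $m^2$ pairs, so greedy set
cover finds a solution of size about $m^2$. There is also a trivial solution of size $2k$, and
$\min\{m^2,k\}\le m\sqrt k$. This is the situation in the set cover with pairs problem of Hassin
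and Segev~\cite{HS}. In general, however, a separating cycle may use any number of obstacles of
very different weights, and many cycles may share them.

We show that pairs still account for all of this sharing. At each scale $r$, the cycles of a
solution of weight $W$ are generated, up to cycles of weight $r/2$, by quadrilaterals whose sides
are shortest paths. There are only polynomially many such quadrilaterals, and the ones we need can
be bought for $O(W^2/r)$ in total. A greedy algorithm can therefore halve the weight of the cycles
that remain to be bought. We repeat this until they are cheap enough to buy one by one. Applying
Theorem~\ref{thm:main} to a version of the labeled intersection graph of~\cite{KLSSX} gives the
following.

\begin{itemize}
\item \emph{Weighted \ps{} has a polynomial time $O(\sqrt k)$-approximation.}
\item \emph{Weighted \gps{} has a polynomial time $O(\min\{\sqrt p,\sqrt{k\log k}\})$-approximation.
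For unit weights it also has an $O(\sqrt{n\log k})$-approximation.}
\end{itemize}

We then turn to lower bounds. The first follows quickly from a gadget of~\cite{KLSSX} and a
theorem of Manurangsi, Rubinstein and Schramm~\cite{MRS}. The second needs no average-case
assumption.

\begin{itemize}
\item \emph{Under the Strongish Planted Clique Hypothesis, \ps{} has no
$o(\sqrt k)$-approximation in time $g(k)\,n^{O(1)}$, for any function $g$.}
\item \emph{Under ETH, \ps{} has no polynomial time $\sqrt k/(\log k)^C$-approximation, where $C$
is an absolute constant.}
\end{itemize}

For the last result we use the reduction of Dinur and Manurangsi~\cite{DM} from 3-SAT to binary
constraint satisfaction. Their analysis allows one label per variable, and for covering problems
it yields the exponent $1/4$. We give a different analysis that allows many labels per variable.
It is based on Janzer's method of counting rainbow closed walks~\cite{Janzer}. As a by-product,
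the same lower bound holds for \textsc{Directed Steiner Network}.

All our results concern separation. We do not settle the complexity of the companion problem of
obstacle removal for unit disks.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Obstacles.}
Obstacles are compact and connected. As in~\cite{KLSSX}, we assume that their arrangement has
polynomial size. Concretely, we add a point at infinity and assume that we are given a topological
triangulation $T$ of the sphere in which each obstacle is a connected subcomplex. For polygons and
polygonal curves, $T$ can be computed in polynomial time. We write $A=\{a_1,\dots,a_k\}$, where
$k\ge2$. By definition, a point that lies in a chosen obstacle is separated from all other points.
We assume that $\cs$ itself is a feasible solution.

\subparagraph{Labeled graphs.}
A \emph{labeled graph} is an undirected multigraph $G$ in which each edge $e$ has a label
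$\lab(e)\in\F_2^k$. Loops and pairs of parallel edges count as cycles. The label of a walk is the
sum of the labels of its edges. For $X\subseteq V(G)$, we let $L(X)$ be the span of the labels of
the cycles of $G[X]$. It contains the label of every closed walk in $G[X]$. We write $\one$ for
the all-ones vector and $\mathbf e_i$ for the $i$-th unit vector.

\subparagraph{Progress measures.}
A \emph{progress measure} is a function $f$ from the subspaces of $\F_2^k$ to $\{0,\dots,K\}$ that
is computable in polynomial time from a basis and satisfies
\[
 f(U+V)-f(U)\;\ge\;f(U'+V)-f(U')\;\ge\;0
 \qquad\text{for all subspaces $U\subseteq U'$ and $V$.}
\]
We assume that $K$ is polynomial in the input size. We call $f(U+V)-f(U)$ the \emph{gain} of $V$
over $U$. For fixed $U,V_1,\dots,V_s$, the gain of $\sum_{i\in I}V_i$ is a monotone submodular
function of the index set $I$. This gives the first part of the following fact. The second part is
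the guarantee for the greedy algorithm due to Nemhauser, Wolsey and Fisher~\cite{NWF}, with
$1-1/e$ rounded down to $1/2$.

\begin{fact}\label{fact:greedy}
Let $U,V_1,\dots,V_s$ be subspaces, and measure gains over $U$.
\begin{enumerate}
\item The gain of $V_1+\dots+V_s$ is at most the sum of the gains of the $V_i$.
\item Given $t$, we can find in polynomial time at most $t$ of the $V_i$ whose sum has at least
half the largest gain of any sum of at most $t$ of them.
\end{enumerate}
\end{fact}

\subparagraph{Hardness assumptions.}
ETH and the sparsification lemma~\cite{IPZ} imply that satisfiability of 3-CNF formulas with $N$
clauses cannot be decided in time $2^{o(N)}$. The Strongish Planted Clique Hypothesis
(SPCH)~\cite{MRS} says that, for some $\delta\in(0,1/2)$, no algorithm running in time
$n^{o(\log n)}$ distinguishes $G(n,1/2)$ from $G(n,1/2)$ with a planted clique of size
$\lceil n^\delta\rceil$. We use two known results.

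\begin{fact}[Quasi-linear PCP~\cite{BS,Dinur}]\label{fact:pcp}
There are constants $\epsilon_0,c>0$ and a polynomial time algorithm that turns a 3-CNF formula
$\varphi$ with $N$ clauses into a 3-CNF formula $\Phi$ with $O(N\log^cN)$ clauses, as follows. If
$\varphi$ is satisfiable, so is $\Phi$. Otherwise every assignment violates more than an
$\epsilon_0$ fraction of the clauses of $\Phi$.
\end{fact}

\begin{fact}[\cite{MRS}]\label{fact:mrs}
Consider the problem of finding a smallest vertex set that induces at least $z$ edges in an
$n$-vertex graph. Under SPCH it has no $o(\sqrt z)$-approximation in time $g(z)\,n^{O(1)}$, for
any function $g$.
\end{fact}

\section{A Labeled Intersection Graph of Polynomial Size}\label{sec:graph}

The labeled intersection graph of~\cite{KLSSX} may have $2^k$ parallel edges between two
obstacles. We need a version of polynomial size, so we give the construction in full.

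\subparagraph{Constructing the graph $G_\cs$.}
Fix a triangle $\tau_0$ of $T$. For each $i$, choose an open triangle $\tau_i$ whose closure
contains $a_i$, and a simple path $\pi_i$ from $\tau_0$ to $\tau_i$ in the dual graph of $T$. For
an edge $e$ of $T$, let $\lambda(e)\in\F_2^k$ have a $1$ in coordinate $i$ exactly when $\pi_i$
crosses $e$. Extend $\lambda$ to walks and edge sets by addition.

In each obstacle $S$ fix a root vertex. For each vertex $v$ of $S$ fix a path along edges of $S$
from the root to $v$, and let $\phi_S(v)$ be its $\lambda$-value. The graph $G_\cs$ has vertex set
$\cs$ and the following edges.
\begin{itemize}
\item For $S\ne S'$ and each vertex $v$ of $T$ in $S\cap S'$, an edge $SS'$ with label
$\phi_S(v)+\phi_{S'}(v)$.
\item For each edge $uv$ of $T$ in $S$, a loop at $S$ with label $\phi_S(u)+\lambda(uv)+\phi_S(v)$.
\item For each point $a_i\in S$, a loop at $S$ with label $\mathbf e_i$.
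\end{itemize}

\begin{lemma}\label{lem:char}
For $X\subseteq\cs$, the space $L(X)+\langle\one\rangle$ consists of exactly those $y\in\F_2^k$
that satisfy $y_i=y_j$ whenever $X$ does not separate $a_i$ from $a_j$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the obstacles in $X$. An edge of $G_\cs[X]$ of one of the first two
kinds stands for a walk in $\Omega$ between roots, and its label is the $\lambda$-value of that
walk. Conversely, let $v_0,\dots,v_s=v_0$ be a cycle of $T$ in $\Omega$, and let $S_j\in X$
contain the edge $v_{j-1}v_j$. Take the loop for this edge at $S_j$, and move between distinct
consecutive obstacles $S_j,S_{j+1}$ along the edge for $v_j$. The $\phi$-terms cancel, so the
label of this closed walk is the $\lambda$-value of the cycle. Hence $L(X)$ is spanned by the
$\lambda$-values of the cycles in $\Omega$ and the vectors $\mathbf e_i$ with $a_i\in\Omega$.

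Suppose $a_i$ and $a_j$ are not separated. Then they lie in one component of the complement of
$\Omega$, and so do $\tau_i$ and $\tau_j$. By the Jordan curve theorem, $\pi_i$ and $\pi_j$ cross
any cycle in $\Omega$ with the same parity. So every generator of $L(X)+\langle\one\rangle$ has
$y_i=y_j$.

For the other inclusion, it suffices to obtain the indicator vector of $\{i:a_i\in R\}$ for each
component $R$ of the complement of $\Omega$. Let $Z$ be the set of edges of $T$ with exactly one
incident triangle in $R$. These edges lie in $\Omega$. They form the boundary of a set of
triangles, so $Z$ is an edge-disjoint union of cycles and $\lambda(Z)\in L(X)$. Up to adding
$\one$, the vector $\lambda(Z)$ is the indicator of $\{i:\tau_i\subseteq R\}$. This set differs
from $\{i:a_i\in R\}$ only in indices $i$ with $a_i\in\Omega$, and for these
$\mathbf e_i\in L(X)$.
\end{proof}

\begin{lemma}\label{lem:measure}
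For each of the two separation problems there is a progress measure $f$ such that $X\subseteq\cs$
is feasible if and only if $f(L(X))=K$. Here $K=k-1$ for \ps{} and $K=p$ for \gps.
\end{lemma}

\begin{proof}
For \ps{} let $f(U)=\dim(U+\langle\one\rangle)-1$. The gain of $V$ is the dimension of its image
modulo $U+\langle\one\rangle$, which does not increase as $U$ grows. For \gps{} let $f(U)$ count
the given pairs $(a_i,a_j)$ such that $y_i\ne y_j$ for some $y\in U$. A pair is counted for $U+V$
exactly when it is counted for $U$ or for $V$. So both functions are progress measures, and the
claim follows from Lemma~\ref{lem:char}.
\end{proof}

\section{Decomposing a Solution into Quadrilaterals}\label{sec:structure}

In this section $G$ is any labeled graph with $n$ vertices and vertex weights $w\ge0$. The weight
of a path or cycle is the weight of its vertex set. For $r\ge0$ define
\[
 \Lambda_w(r)=\sum_{Y\subseteq V(G),\ w(Y)\le r}L(Y).
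\]
This is the span of the labels of the cycles of weight at most $r$. It can be computed by Horton's
method for minimum cycle bases~\cite{Horton}.

\begin{lemma}\label{lem:horton}
In polynomial time we can compute a basis of $\Lambda_w(r)$ and, for each basis vector $y$, a
\emph{witness} $Y$ with $w(Y)\le r$ and $y\in L(Y)$.
\end{lemma}

\begin{proof}
For vertices $x,u$ in the same component fix a minimum weight path $P_x(u)$ from $x$ to $u$. For
each $x$ and each edge $e=uv$ of its component, form the closed walk consisting of $P_x(u)$, $e$
and $P_x(v)$. Keep the walk if its vertex set has weight at most $r$. The labels of the kept walks
lie in $\Lambda_w(r)$, and we claim that they span it.

Let $C$ be a cycle of weight at most $r$, and let $x$ be on $C$. For each edge $e=uv$ of $C$, the
path $C-e$ goes from $u$ through $x$ to $v$. Hence $w(P_x(u))+w(P_x(v))-w(x)\le w(C)$, and the
walk for $(x,e)$ is kept. The labels of these walks add up to the label of $C$, because each path
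$P_x(u)$ occurs twice.
\end{proof}

Fix a scale $r>0$. For a vertex set $Q$, let $w_Q$ be obtained from $w$ by setting the weights in
$Q$ to zero, and put
\[
 \Gamma(Q)=\Lambda_{w_Q}(r/2).
\]
This is the span of the cycles that cost at most $r/2$ once $Q$ has been paid for. We have
$L(Q)\subseteq\Gamma(Q)$ and $\Gamma(Q)+\Gamma(Q')\subseteq\Gamma(Q\cup Q')$.

\subparagraph{Quadrilaterals and bundles.}
For vertices $a,b$ in the same component of $G$, fix a path $P(a,b)=P(b,a)$ between them whose
inner vertices have minimum total weight. Let $\psi(a,b)$ be its label. The path $P(a,a)$ has no
edges, so $\psi(a,a)=0$. For an integer $j\ge0$, a \emph{$j$-quadrilateral with anchors $(a',b')$}
is a set of the form
\[
 Q=V(P(a,b))\cup V(P(b,b'))\cup V(P(b',a'))\cup V(P(a',a))
 \quad\text{with}\quad w(Q\setminus\{a',b'\})\le 2^jr .
\]
The four corners need not be distinct. The anchors may be very heavy, so we cannot afford to pay
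for them again in each quadrilateral. A \emph{bundle} is therefore a collection of $t\ge1$
$j$-quadrilaterals with the same $j$ and the same anchors $(a',b')$. Its \emph{price} is
\[
 w(a')+w(b')+t\cdot2^jr,
\]
which is at least the weight of the union of its quadrilaterals. Its \emph{span} is the sum of the
spaces $\Gamma(Q)$ over its quadrilaterals $Q$. Note that $t\le n^2$.

The corners of our quadrilaterals will come from the next lemma.

\begin{lemma}\label{lem:net}
Let $G[C]$ be connected and let $\delta>0$. There is a map $\beta:C\to C$ with the following
properties. Each $v\in C$ is joined to $\beta(v)$ by a path whose vertices other than $\beta(v)$
have total weight at most $\delta$. The image of $\beta$ has size at most $1+w(C)/\delta$, and it
has size $1$ if $w(C)\le\delta$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree of $G[C]$. While the tree weighs more than $\delta$, choose a deepest
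vertex $z$ whose subtree weighs more than $\delta$, map that subtree to $z$, and delete it. The
subtree of each child of $z$ weighs at most $\delta$, so the tree paths to $z$ are as required.
There are at most $w(C)/\delta$ such steps. Finally map any remaining vertices to the root.
\end{proof}

We can now prove the structural result on which the algorithm is based.

\begin{lemma}\label{lem:structure}
Let $c_0=2176$. For every vertex set $X$ there are bundles of total price at most
$c_0\,w(X)^2/r$ such that $L(X)$ is contained in the sum of $\Gamma(\emptyset)$ and their spans.
\end{lemma}

\begin{proof}
We treat each component $C$ of $G[X]$ separately. This suffices, because $L(X)=\sum_CL(C)$ and
$\sum_Cw(C)^2\le w(X)^2$. If $w(C)\le r/2$, then $L(C)\subseteq\Gamma(\emptyset)$. So assume
$w(C)>r/2$.

Put $\delta_j=2^jr/16$, and let $J\ge1$ be least with $\delta_J\ge w(C)$. For $0\le j\le J$ let
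$\beta_j$ be the map of Lemma~\ref{lem:net} for $\delta_j$, and let $Z_j$ be its image. Define
$\alpha_j=\beta_j\circ\dots\circ\beta_0$. Then $\alpha_J$ is constant. Concatenating the paths of
Lemma~\ref{lem:net} gives a walk from $v$ to $\alpha_j(v)$ whose vertices other than $\alpha_j(v)$
weigh at most $\delta_0+\dots+\delta_j\le2\delta_j$.

\emph{The quadrilaterals.} For each edge $e=uv$ of $G[C]$, with its ends in some fixed order, and
each $0\le j<J$, let $Q_j(e)$ be the set defined by the corners
\[
 a=\alpha_j(u),\quad b=\alpha_j(v),\quad a'=\alpha_{j+1}(u),\quad b'=\alpha_{j+1}(v).
\]
The walks above, joined by $e$, show that the inner vertices of $P(a,b)$ weigh at most
$4\delta_j$, and those of $P(a',b')$ at most $8\delta_j$. Since $a'=\beta_{j+1}(a)$, the vertices
of $P(a,a')$ other than $a'$ weigh at most $2\delta_j$. The same holds for $P(b,b')$ and $b'$.
Hence $w(Q_j(e)\setminus\{a',b'\})\le16\delta_j=2^jr$, and $Q_j(e)$ is a $j$-quadrilateral with
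anchors $(a',b')$. Group the distinct quadrilaterals into one bundle for each triple $(j,a',b')$
that occurs.

\emph{The price.} For $j<J$ we have $\delta_j<w(C)$, so both $|Z_j|$ and $|Z_{j+1}|$ are at most
$2w(C)/\delta_j$. The pair $(a,b)\in Z_j\times Z_j$ determines $Q_j(e)$ and its anchors. The
anchors lie in $Z_{j+1}\subseteq C$. So the bundles with index $j$ have total price at most
\[
 |Z_j|^2\cdot16\delta_j+2|Z_{j+1}|\,w(C)\;\le\;68\,w(C)^2/\delta_j .
\]
The sum over $j$ is at most $136\,w(C)^2/\delta_0=c_0\,w(C)^2/r$.

\emph{The span.} Let $q(v)$ be the label of the path from $v$ to $\alpha_0(v)$ given by
Lemma~\ref{lem:net}. For an edge $e=uv$ of $G[C]$, the vector
\[
 y(e)=q(u)+\lab(e)+q(v)+\psi(\alpha_0(u),\alpha_0(v))
\]
is the label of a closed walk whose vertices outside $Q_0(e)$ weigh at most $2\delta_0\le r/2$. So
$y(e)\in\Gamma(Q_0(e))$. Also, for $0\le j<J$ the vector
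\[
 y_j(e)=\psi(\alpha_j(u),\alpha_j(v))+\psi(\alpha_{j+1}(u),\alpha_{j+1}(v))
 +\psi(\alpha_j(u),\alpha_{j+1}(u))+\psi(\alpha_j(v),\alpha_{j+1}(v))
\]
is the label of a closed walk inside $Q_j(e)$, so it lies in $\Gamma(Q_j(e))$. Now add these
vectors. The first two terms of $y_j(e)$ telescope, and $\psi(\alpha_J(u),\alpha_J(v))=0$. We get
\[
 y(e)+\sum_{j<J}y_j(e)=\lab(e)+h(u)+h(v),
 \qquad\text{where } h(v)=q(v)+\sum_{j<J}\psi(\alpha_j(v),\alpha_{j+1}(v)).
\]
When we sum over the edges of a cycle of $G[C]$, the $h$-terms cancel. So the label of the cycle
lies in the sum of the spans of the bundles.
\end{proof}

\section{\boldmath An $O(\sqrt k)$-Approximation for \ps}\label{sec:algorithm}

Let $G$, $w$, $f$ and $K$ be as in Theorem~\ref{thm:main}, and call $X$ \emph{feasible} if
$f(L(X))=K$. The algorithm maintains a scale $r$ with $f(\Lambda_w(r))=K$. The next lemma halves
this scale.

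\begin{lemma}\label{lem:phase}
Let $W>0$, $1\le m\le\sqrt K$ and $r=W/m$. Suppose that some feasible set has weight at most $W$,
and that $f(\Lambda_w(r))=K$. Then we can find in polynomial time a set $R$ with
\[
 f(\Lambda_{w_R}(r/2))=K\qquad\text{and}\qquad w(R)=O\bigl(mW(1+\ln(K/m^2))\bigr).
\]
\end{lemma}

\begin{proof}
Let $B=c_0mW$. We maintain a set $R$ and a subspace $U\subseteq\Gamma(R)$, starting with
$R=\emptyset$ and $U=\Gamma(\emptyset)$. The weights $w$ and the map $\Gamma$ stay fixed
throughout. Let $\Delta=K-f(U)$ be the current deficit.

Apply Lemma~\ref{lem:structure} to a feasible set of weight at most $W$. It gives bundles of total
price at most $B$, and the sum of their spans has gain $\Delta$ over $U$. If $\Delta>0$, then by
Fact~\ref{fact:greedy}(1) one of these bundles has gain at least $\Delta/B$ times its price.

We can find a bundle that is half as good. There are polynomially many tuples $(j,a',b',t)$ with
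$t\le n^2$ and price at most $B$. For each of them, list the $j$-quadrilaterals $Q$ with anchors
$(a',b')$, compute the spaces $\Gamma(Q)$ by Lemma~\ref{lem:horton}, and apply
Fact~\ref{fact:greedy}(2). This yields a bundle of some price $x\le B$ and gain at least
$x\Delta/(2B)$.

While $\Delta>m^2$, we find such a bundle, add its quadrilaterals to $R$, and add its span to $U$.
Each step has positive gain, so there are at most $K$ steps. A step of price $x$ multiplies
$\Delta$ by at most $e^{-x/(2B)}$. Hence the steps before the last one have total price at most
$2B\ln(K/m^2)$. The last step has price at most $B$.

Now $\Delta\le m^2$. Compute a basis of $\Lambda_w(r)$ with witnesses. Since $f(\Lambda_w(r))=K$,
Fact~\ref{fact:greedy}(1) shows that some basis vector has positive gain as long as $\Delta>0$.
Add it to $U$ and add its witness to $R$. This happens at most $m^2$ times and costs at most
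$m^2r=mW$. At the end $f(\Gamma(R))\ge f(U)=K$.
\end{proof}

\subparagraph{Algorithm: \textsc{Halve-and-Buy}.}
The input includes an estimate $W$ of $\opt$. To \emph{buy} a set means to add it to the output
and to set its weights to zero.
\begin{enumerate}
\item Set $m=1$.
\item While $m<\sqrt K$: buy the set $R$ given by Lemma~\ref{lem:phase} for the current weights,
and double $m$.
\item Compute a basis of $\Lambda_w(W/m)$ with witnesses. Starting from the zero space, add basis
vectors of positive gain until $f$ reaches $K$. Buy their witnesses.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the vertices of weight zero form a feasible set, we return it. Otherwise let $w^*>0$ be least
such that the vertices of weight at most $w^*$ form a feasible set. Then $w^*\le\opt\le nw^*$. We
run the algorithm for $W=2^iw^*$ with $0\le i\le\lceil\log_2n\rceil$, abandon any run in which a
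step cannot be carried out, and return the lightest output. Each run takes polynomial time. Each
completed run has a feasible output, since the output contains the witnesses of Step~3.

Consider a run with $\opt\le W\le2\,\opt$. Weights only decrease, so there is always a feasible
set of weight at most $W$. The invariant $f(\Lambda_w(W/m))=K$ therefore holds for $m=1$, and
Lemma~\ref{lem:phase} maintains it. So the run is completed. The original weight of the output is
the sum of the weights of the sets at the time they are bought.

If Step~2 is executed at all, the last value of $m$ it uses lies in $[\sqrt K/2,\sqrt K)$. So
Step~2 costs
\[
 O\Bigl(W\sqrt K\sum_{i\ge0}2^{-i}\bigl(1+\ln4^{i+1}\bigr)\Bigr)=O(W\sqrt K).
\]
Step~3 buys at most $K$ witnesses, each of weight at most $W/\sqrt K$.
\end{proof}

We conclude with the consequences for separation.

\begin{theorem}\label{thm:approx}
For connected obstacles with nonnegative weights, \ps{} has a deterministic polynomial time
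$O(\sqrt k)$-approximation, and \gps{} has one with ratio $O(\min\{\sqrt p,\sqrt{k\log k}\})$. For
unit weights, both problems also have one with ratio $O(\min\{\opt\cdot\log k,\sqrt{n\log k}\})$.
\end{theorem}

\begin{proof}
The ratios $O(\sqrt k)$ and $O(\sqrt p)$ follow from Lemma~\ref{lem:measure} and
Theorem~\ref{thm:main}. For the others, fix $m_0\ge1$ and leave Step~2 as soon as $m>m_0$. If the
loop ends earlier, then $\sqrt K\le m_0$ and the total cost is $O(m_0W)$. Otherwise Step~2 costs
$O(m_0W\log k)$, since $K\le k^2$. A basis has at most $k$ vectors, so Step~3 then buys at most
$k$ witnesses, each of weight less than $W/m_0$.

The choice $m_0=\sqrt{k/\log_2k}$ gives the ratio $O(\sqrt{k\log k})$. For unit weights choose
$m_0=W$. Witnesses of weight less than $1$ are free, so the output has size $O(\opt^2\log k)$. Its
size is also at most $n$, and $\min\{\opt\cdot\log k,\,n/\opt\}\le\sqrt{n\log k}$.
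\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}

Both lower bounds go through the following problem. We are given a simple graph $H$ whose edges
are partitioned into $z$ nonempty groups. A \emph{cover} is a vertex set that contains both ends
of at least one edge of each group, and we want a smallest cover. The next lemma is a simplified
form of a construction of Kumar et al.~\cite{KLSSX}.

\begin{lemma}\label{lem:gadget}
Given $H$, we can construct in polynomial time an instance of \ps{} with $z+1$ points and one
obstacle for each vertex of $H$, whose feasible solutions are exactly the covers. Each obstacle is
a tree of axis-parallel segments.
\end{lemma}

\begin{proof}
Each obstacle $S_u$ contains the segment from $(0,0)$ to $(2z,0)$. Number the edges
$1,\dots,|E(H)|$. If edge number $h$ is $uv$ and belongs to group $i$, add the polygonal path
$(2i-1,0),(2i-1,h),(2i-\frac12,h)$ to $S_u$, and add the path $(2i,0),(2i,h),(2i-\frac12,h)$ to
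$S_v$. The points are $a_i=(2i-\frac12,\frac12)$ for $1\le i\le z$, and $a_{z+1}=(0,|E(H)|+1)$.

If both ends of an edge of group $i$ are chosen, their obstacles contain the boundary of a
rectangle that encloses $a_i$ and no other point. So a cover separates all pairs. Suppose instead
that no edge of group $i$ has both ends chosen. In the region $2i-1<x<2i$, $y>0$, the chosen
obstacles consist of horizontal segments at distinct heights, each blocking half of the width. A
curve from $a_i$ can pass all of them and continue to $a_{z+1}$.
\end{proof}

\begin{theorem}\label{thm:spch}
Under SPCH, \ps{} with unit weights has no $o(\sqrt k)$-approximation in time $g(k)\,n^{O(1)}$,
for any function $g$.
\end{theorem}

\begin{proof}
Let $(H,z)$ be an instance of the problem in Fact~\ref{fact:mrs}. In time $2^{O(z)}n^{O(1)}$ one
can list partitions of $E(H)$ into $z$ groups such that any $z$ edges lie in different groups of
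some listed partition~\cite{AYZ}. Discard the partitions with an empty group. Every cover for a
remaining partition induces at least $z$ edges, and an optimal solution of $(H,z)$ is a cover for
one of them. Apply Lemma~\ref{lem:gadget} and the assumed algorithm to each partition, and return
the smallest answer. This contradicts Fact~\ref{fact:mrs}.
\end{proof}

\subsection{Walks That Survive a Random Choice of Colors}

For the lower bound under ETH we need a result about colored graphs. In this subsection $\ell\ge2$
is even, and $F$ is a simple graph with at most $2^\ell$ vertices. The vertices are colored so
that the neighbors of each vertex have distinct colors. A \emph{closed walk} is a sequence
$v_0,\dots,v_{2\ell}=v_0$ in which consecutive vertices are adjacent. It is \emph{rainbow} if
$v_1,\dots,v_{2\ell}$ have distinct colors. For a matrix $B$ indexed by the vertices, the
$B$-weight of a walk is the product of the entries $B(v_{i-1},v_i)$.

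The next lemma is a weighted form of an inequality of Janzer~\cite{Janzer}. Weighted forms were
also used in~\cite{JLMY,JS}. We include a proof of the version we need.

\begin{lemma}\label{lem:janzer}
Let $B$ be a symmetric nonnegative matrix supported on the edges of $F$, with
$\sum_vB(u,v)^2\le\sigma^2$ for all $u$. The closed walks that are not rainbow have total
$B$-weight at most $3\ell^2\sigma\,(\tr B^{2\ell})^{1-1/(2\ell)}$.
\end{lemma}

\begin{proof}
Fix two of the $2\ell$ positions, and consider the closed walks that have the same color in both.
After a rotation the positions are $1$ and $j$, where $\ell<j\le2\ell$. Fix $a=v_0$, $b=v_\ell$
and the second half $v_\ell,\dots,v_{2\ell}$. This fixes the color of $v_1$. Since $v_1$ is a
neighbor of $a$, there is at most one choice for it. So these walks have total weight at most
\begin{align*}
 \sum_{a,b}B^\ell(a,b)\,\max_u B(a,u)B^{\ell-1}(u,b)
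 &\le\Bigl(\sum_{a,b}B^\ell(a,b)^2\Bigr)^{1/2}
   \Bigl(\sum_{a,u,b}B(a,u)^2B^{\ell-1}(u,b)^2\Bigr)^{1/2}\\
 &\le\sigma\,\bigl(\tr B^{2\ell}\cdot\tr B^{2\ell-2}\bigr)^{1/2}.
\end{align*}
H\"older's inequality for the at most $2^\ell$ eigenvalues of $B$ gives
$\tr B^{2\ell-2}\le2(\tr B^{2\ell})^{1-1/\ell}$. Now sum over the pairs of positions and use
$\sqrt2\binom{2\ell}2\le3\ell^2$.
\end{proof}

A set $\omega$ of colors \emph{links} two vertices if they are joined by a walk whose inner
vertices all have colors in $\omega$. Reachability with random colors has been used to find
rainbow subgraphs, for example by Tomon~\cite{Tomon}. We need a statement that assumes only
limited independence.

\begin{lemma}\label{lem:link}
Let $\omega$ be a random set of colors in which each color appears with probability $\rho>0$, and
in which any $2\ell$ or fewer colors appear independently. Suppose $F$ has minimum degree at least
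$d$, and that $\theta=3\ell^2/(\rho\sqrt d)$ is at most $1/2$. Then for every integer $D\ge1$
there are vertices $u_1,\dots,u_D$ such that, with probability at least $1-2D^2\theta-1/(\rho D)$,
\begin{enumerate}
\item some $u_i$ has its color in $\omega$, and
\item $\omega$ links $u_i$ and $u_j$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(u,v)=1/\sqrt{\deg(u)\deg(v)}$ for adjacent $u,v$, and $M(u,v)=0$ otherwise. Write $\wt$ for
$M$-weight. The closed walks have total weight $Z=\tr M^{2\ell}$. We have $Z\ge1$, because $1$ is
an eigenvalue of $M$.

\emph{Most closed walks are rainbow.} Let $B(u,v)=M(u,v)/\rho$ if the colors of $u$ and $v$ are
both in $\omega$, and $B(u,v)=0$ otherwise. Then $\sum_vB(u,v)^2\le1/(\rho^2d)$. Let
$\kappa(\gamma)$ be the number of colors on a closed walk $\gamma$. By independence,
\[
 Z^*:=\E\,\tr B^{2\ell}=\sum_\gamma\wt(\gamma)\,\rho^{\kappa(\gamma)-2\ell}\;\ge\;Z\;\ge\;1.
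\]
Let $Z'$ be the part of this sum over the walks that are not rainbow. Apply Lemma~\ref{lem:janzer}
to $B$ and take expectations. By Jensen's inequality,
$Z'\le\theta(Z^*)^{1-1/(2\ell)}\le\theta Z^*$. The rainbow walks contribute at most $Z$, so
$Z^*\le Z+\theta Z^*$ and hence $Z^*\le2Z$. Therefore
\begin{equation}\label{eq:rainbow}
 \sum_{\gamma\text{ not rainbow}}\wt(\gamma)\le Z'\le2\theta Z
 \qquad\text{and}\qquad Z^*-Z\le Z'\le2\theta Z .
\end{equation}

\emph{Opposite vertices are usually linked.} Put $\mu_{ab}=M^\ell(a,b)$, so that
$\sum_{a,b}\mu_{ab}^2=Z$. Let $Y_{ab}$ be $\rho^{-(\ell-1)}$ times the total weight of the walks
of length $\ell$ from $a$ to $b$ whose inner vertices have colors in $\omega$. Such a walk has at
most $\ell-1$ inner colors, so $\E Y_{ab}\ge\mu_{ab}$.

Two walks from $a$ to $b$ form a closed walk $\gamma$, and together they have at least
$\kappa(\gamma)-2$ inner colors. They contribute at most
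$\wt(\gamma)\rho^{\kappa(\gamma)-2}\rho^{-(2\ell-2)}$ to $\E Y_{ab}^2$. Hence
$\sum_{a,b}\E Y_{ab}^2\le Z^*$, and
\begin{equation}\label{eq:linked}
 \sum_{a,b}\mu_{ab}^2\Pr[Y_{ab}=0]\le\sum_{a,b}\E(Y_{ab}-\mu_{ab})^2
 \le\sum_{a,b}\bigl(\E Y_{ab}^2-\mu_{ab}^2\bigr)\le Z^*-Z\le2\theta Z .
\end{equation}
If $Y_{ab}>0$, then $\omega$ links $a$ and $b$.

\emph{Choosing the vertices.} Independently of $\omega$, choose $(a,b)$ with probability
$\mu_{ab}^2/Z$. Then choose $D$ independent walks of length $\ell$ from $a$ to $b$, each with
probability proportional to its weight. Let $u_i$ be the middle vertex of the $i$-th walk.

For $i\ne j$, the $i$-th and $j$-th walks form a given closed walk $\gamma$ with probability
$\wt(\gamma)/Z$. This distribution is invariant under rotation, and $u_i,u_j$ are in opposite
positions. So $(u_i,u_j)$ has the same distribution as $(a,b)$. By~\eqref{eq:linked}, $u_i$ and
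$u_j$ fail to be linked with probability at most $2\theta$. By~\eqref{eq:rainbow}, they have the
same color with probability at most $2\theta$. Over all pairs these probabilities add up to at
most $2D^2\theta$.

If the $D$ colors are distinct, Chebyshev's inequality shows that $\omega$ misses all of them with
probability at most $1/(\rho D)$. So the claimed bound holds on average over $u_1,\dots,u_D$, and
hence for some fixed choice.
\end{proof}

\subsection{Hardness under ETH}

\paragraph{Our Construction}
Let $\varphi$ be a 3-CNF formula with $N$ clauses, where $N$ is large, and let $\Phi$ be given by
Fact~\ref{fact:pcp}. By repeating all clauses equally often we may assume that $\Phi$ has at least
$N$ clauses. Set
\[
 s=\lceil(\log_2N)^{1/3}\rceil,\qquad m=2^s,\qquad \ell=2s,
\]
and let $\rho$ be the largest power of $1/2$ that is at most $(\log_2N)^{-(c+1)}$. For large $N$
the number $\rho m$ is a positive integer. Both $\ell$ and $1/\rho$ are $(\log m)^{O(1)}$.

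The colors are the elements of the field $\F_m$. Fix a set $I\subseteq\F_m$ of size $\rho m$.
There are $m^{2\ell}=N^{o(1)}$ polynomials over $\F_m$ of degree less than $2\ell$. Delete fewer
than $m^{2\ell}$ clauses from $\Phi$ so that the number of clauses is a multiple of $m^{2\ell}$.
If $\varphi$ is unsatisfiable, every assignment still violates more than an
$\epsilon=\epsilon_0/2$ fraction of the clauses.

Give each clause $\chi$ one of these polynomials $g_\chi$, using all of them equally often, and
put $\omega_\chi=\{i\in\F_m:g_\chi(i)\in I\}$. The values of a random polynomial of degree less
than $2\ell$ at any $2\ell$ points are uniform and independent. So for a uniformly random clause
$\chi$, the set $\omega_\chi$ is distributed as Lemma~\ref{lem:link} requires. We say that color
$i$ \emph{owns} $\chi$ if $i\in\omega_\chi$. Each color owns a $\rho$ fraction of the clauses,
which is $O(N/\log N)$ clauses.

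Following~\cite{DM}, we define a graph $H$ of partial assignments.
\begin{itemize}
\item The vertices of color $i$ are the assignments to the variables of the clauses owned by $i$
that satisfy all these clauses.
\item Two vertices of different colors are adjacent if they agree on their common variables.
\item The edges between colors $i$ and $j$ form one group, so there are $z=\binom m2$ groups.
\end{itemize}
The graph $H$ can be constructed in time $2^{o(N)}$. Finally, set
\[
 D=\Bigl\lceil\frac2{\epsilon\rho}\Bigr\rceil
 \qquad\text{and}\qquad
 d=\Bigl\lceil\Bigl(\frac{12\,\ell^2D^2}{\epsilon\rho}\Bigr)^2\Bigr\rceil=(\log m)^{O(1)} .
\]

\begin{lemma}\label{lem:gap}
If $\varphi$ is satisfiable, then $H$ has a cover of size $m$. Otherwise every cover has size
greater than $z/d$.
\end{lemma}

\begin{proof}
A satisfying assignment of $\Phi$ restricts to one vertex of each color. These vertices are
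pairwise adjacent, so they form a cover.

Now let $X$ be a cover with $|X|\le z/d$. Choose one edge of each group inside $X$. This gives a
graph with $|X|\le m^2=2^\ell$ vertices and at least $d|X|$ edges. Repeatedly deleting vertices of
degree less than $d$ leaves a nonempty subgraph $F$ of minimum degree at least $d$. The neighbors
of a vertex in $F$ have distinct colors, because $F$ has at most one edge of each group.

Apply Lemma~\ref{lem:link} to $F$ and $\omega_\chi$. Here $\theta\le\epsilon/(4D^2)$ and
$1/(\rho D)\le\epsilon/2$. So there are vertices $u_1,\dots,u_D$ such that both conclusions hold
for at least a $1-\epsilon$ fraction of the clauses $\chi$. Give each variable the value it has in
the first $u_j$ that assigns it, and an arbitrary value if there is none.

Let $\chi$ be a clause for which both conclusions hold. Some $u_i$ has a color that owns $\chi$,
so $u_i$ satisfies $\chi$. Let $x$ be a variable of $\chi$, and suppose it received its value from
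$u_j$ with $j\ne i$. There is a walk from $u_i$ to $u_j$ whose inner vertices have colors that own
$\chi$. Every vertex of this walk assigns $x$, and consecutive vertices agree on it. So $x$
received the value it has in $u_i$. Hence our assignment satisfies $\chi$.

The assignment thus violates at most an $\epsilon$ fraction of the clauses, and $\varphi$ is
satisfiable.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:eth}
There is a constant $C$ such that, unless ETH fails, \ps{} has no polynomial time approximation
algorithm with ratio $\sqrt k/(\log k)^C$ for large $k$. This holds even for unit weights and for
obstacles that are trees of axis-parallel segments.
\end{theorem}

\begin{proof}
Construct $H$ from $\varphi$. If some group is empty, then $\varphi$ is unsatisfiable. Otherwise
Lemma~\ref{lem:gadget} gives an instance of size $2^{o(N)}$ with $k=\binom m2+1$ points. By
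Lemma~\ref{lem:gap}, the optima in the two cases differ by a factor greater than $(m-1)/(2d)$.
This exceeds $\sqrt k/(\log k)^C$ for a suitable constant $C$. An algorithm with that ratio would
therefore decide $\varphi$ in time $2^{o(N)}$.
\end{proof}

In Lemma~\ref{lem:gadget} it is enough to separate each point from $a_{z+1}$. So
Theorems~\ref{thm:spch} and~\ref{thm:eth} also hold for \gps{} with $p$ in place of $k$, and for
the enclosure problem of~\cite{CHX} with arbitrary connected obstacles.

Finally, \textsc{Directed Steiner Network} asks for a minimum weight subgraph of a digraph that
contains a path for each of $p$ demand pairs. It has an
$O(p^{1/2+\epsilon})$-approximation~\cite{CEGS}. The published lower bounds are $p^{1/4-o(1)}$
under ETH~\cite{DM} and every $o(\sqrt p)$ under SPCH~\cite{MRS}.

\begin{corollary}
There is a constant $C'$ such that, unless ETH fails, \textsc{Directed Steiner Network} has no
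polynomial time approximation algorithm with ratio $\sqrt p/(\log p)^{C'}$ for large $p$.
\end{corollary}

\begin{proof}
We apply the reduction of Dodis and Khanna~\cite{DK} to $H$. Order the colors. For each vertex $v$
of color $i$ create arcs $s_i\to v$ and $v'\to t_i$ of weight $1$. For each edge $uv$ in which $u$
has the smaller color, create an arc $u\to v'$ of weight $0$. The demands are the pairs
$(s_i,t_j)$ with $i<j$. A network of weight $x$ gives a cover of size at most $x$, and a cover of
size $x$ gives a network of weight at most $2x$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity.
\emph{SIAM J. Comput.}, 38(2), 2008.

\bibitem{CG} S.~Cabello and P.~Giannopoulos. The complexity of separating points in the plane.
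\emph{Algorithmica}, 74(2):643--663, 2016.

\bibitem{CHX} T.~M. Chan, Q.~He, and J.~Xue. Enclosing points with geometric objects.
In \emph{Proc. SoCG}, 2024. arXiv:2402.17322.

\bibitem{CEGS} C.~Chekuri, G.~Even, A.~Gupta, and D.~Segev. Set connectivity problems in
undirected graphs and the directed Steiner network problem. \emph{ACM Trans. Algorithms}, 7(2), 2011.

\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem{DM} I.~Dinur and P.~Manurangsi. ETH-hardness of approximating 2-CSPs and Directed Steiner
Network. In \emph{Proc. ITCS}, 2018. arXiv:1805.03867.

\bibitem{DK} Y.~Dodis and S.~Khanna. Designing networks with bounded pairwise distance.
In \emph{Proc. STOC}, 1999.

\bibitem{GKV} M.~Gibson, G.~Kanade, and K.~Varadarajan. On isolating points using disks.
In \emph{Proc. ESA}, pages 61--69, 2011.

\bibitem{HS} R.~Hassin and D.~Segev. The set cover with pairs problem. In \emph{Proc. FSTTCS}, 2005.

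\bibitem{Horton} J.~D. Horton. A polynomial-time algorithm to find the shortest cycle basis of a
graph. \emph{SIAM J. Comput.}, 16(2), 1987.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential
complexity? \emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{Janzer} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups
of cycles. arXiv:2006.01062, 2020.

\bibitem{JS} O.~Janzer and B.~Sudakov. On the Tur\'an number of the hypercube.
arXiv:2211.02015, 2022.

\bibitem{JLMY} T.~Jiang, S.~Letzter, A.~Methuku, and L.~Yepremyan. Rainbow subdivisions of
cliques. arXiv:2108.08814, 2021.

\bibitem{KLSSX} N.~Kumar, D.~Lokshtanov, S.~Saurabh, S.~Suri, and J.~Xue. Point separation and
obstacle removal by finding and hitting odd cycles. In \emph{Proc. SoCG}, 2022. arXiv:2203.08193.

\bibitem{MRS} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The Strongish Planted Clique
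Hypothesis and its consequences. In \emph{Proc. ITCS}, 2021. arXiv:2011.05555.

\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for
maximizing submodular set functions~I. \emph{Math. Programming}, 14, 1978.

\bibitem{SN} J.~Spalding-Jamieson and A.~M. Naredla. Separating two points with obstacles in the
plane: improved upper and lower bounds. arXiv:2504.17289, 2025.

\bibitem{Tomon} I.~Tomon. Robust (rainbow) subdivisions and simplicial cycles.
arXiv:2201.12309, 2022.

\end{thebibliography}
\end{document}
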